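\documentclass[11pt]{amsart}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diam}{Diam}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Higher separating systoles of surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the length needed to cut a subsurface of Euler characteristic $-m$ off a Weil--Petersson random surface of genus $g$ is asymptotic to $2m\log(g/m)$, simultaneously for all $m=o(g)$. We also show that when $m\to\infty$ no Riemannian metric of the same area is asymptotically harder to cut. This gives a systolic inequality in large genus whose constant is sharp and whose almost extremal metrics are almost hyperbolic. As applications we find the asymptotics of Mirzakhani's geodesic Cheeger constants $H_m$ for $m=o(g)$, and of the largest possible Cheeger constant for small sets.
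\end{abstract}

\maketitle

\section{Introduction}

How much length does it take to cut a piece of given topological size off a surface of large genus $g$? For surfaces sampled from the moduli space $\M_g$ with the Weil--Petersson measure, the question goes back to Mirzakhani \cite{Mir13}, who showed that the Cheeger constant is bounded below and that separating simple closed geodesics are long. Nie, Wu and Xue \cite{NWX} located the shortest such geodesic at $2\log g-4\log\log g$, and Parlier, Wu and Xue \cite{PWX} proved that its expected length is asymptotic to $2\log g$. These results concern pieces of Euler characteristic $-1$, as does later work on non-simple systoles \cite{HSWX,Huang}. The last section of \cite{NWX} asks what happens for larger pieces.

For general Riemannian metrics the question belongs to systolic geometry. Gromov \cite{Gromov} proved that the systole is $O(\log g\sqrt{\area/g})$, and Sabourau \cite{Sab} proved the same for the shortest non-contractible loop that is trivial in homology. The best constants are unknown. For the systole, the upper bound $(1+o(1))\log g\sqrt{\area/(\pi g)}$ of Katz and Sabourau \cite{KS} is $3/2$ times the lower bound given by the arithmetic surfaces of Buser and Sarnak \cite{BS}. We will see that for large pieces the best constant can be found, and that random surfaces attain it.

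Let $M$ be a closed orientable Riemannian surface of genus $g$. Call a compact subsurface $N\subset M$, connected or not, \emph{essential} if none of its boundary curves is contractible. For $1\le m\le g-1$, the \emph{$m$-th separating systole} of $M$ is
\[
\cL_m(M)=\inf\{\ell(\partial N)\mid N\subset M \text{ essential},\ \chi(N)=-m\}.
\]
We also consider the most restrictive version of this problem. Let $S_m$ be the connected surface of genus $k$ with one boundary curve if $m=2k-1$, and with two if $m=2k$. Let $\sigma_m(M)$ be the same infimum, taken over subsurfaces that are homeomorphic to $S_m$ and have connected complement. Thus $\sigma_{2k-1}$ is the length of the shortest simple closed geodesic that cuts off genus $k$. We write \emph{w.h.p.} for ``with Weil--Petersson probability tending to $1$ as $g\to\infty$''.

\begin{theorem}\label{t-random}
For every $\eps>0$ there is $\alpha>0$ such that w.h.p.\ $X\in\M_g$ satisfies
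\[
(2-\eps)\,m\log\frac gm\ \le\ \cL_m(X)\ \le\ \sigma_m(X)\ \le\ (2+\eps)\,m\log\frac gm
\qquad\text{for all } 1\le m\le\alpha g .
\]
\end{theorem}

Mirzakhani's geodesic Cheeger constant $H_m(X)$ is the least value of $\ell(\partial Y)/\area(Y)$ over connected subsurfaces $Y$ with geodesic boundary, connected complement and $\chi(Y)=-m$. Since $\cL_m\le 2\pi mH_m\le\sigma_m$, Theorem \ref{t-random} gives $H_m\sim\frac1\pi\log(g/m)$. This answers the question of \cite{NWX} on the behavior of $H_m$ in the whole range $m=o(g)$.

Our second result involves no randomness.

\begin{theorem}\label{t-sys}
For every $\eps>0$ there is $m_0$ such that, whenever $m_0\le m\le g/m_0$, every closed orientable Riemannian surface $M$ of genus $g$ satisfies
\[
\cL_m(M)\le(1+\eps)\,m\log\frac gm\,\sqrt{\frac{\area(M)}{\pi g}}.
\]
More precisely, scale $M$ to have area $4\pi(g-1)$, and write its length element as $\rho_0$ times that of a hyperbolic surface $X$. Then
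\begin{equation}\label{e-defect}
\cL_m(M)\le\Big(2+\eps-\frac1{\area(X)}\int_X(\rho_0-1)^2\Big)\,m\log\frac gm .
\end{equation}
\end{theorem}

By Theorem \ref{t-random} this inequality is sharp: if $m\to\infty$ and $g/m\to\infty$, then
\[
\sup_M\frac{\cL_m(M)}{\sqrt{\area(M)}}\sim\frac{m\log(g/m)}{\sqrt{\pi g}},
\]
the supremum being over all metrics in genus $g$. By \eqref{e-defect}, asymptotically extremal metrics are $L^2$-close to hyperbolic ones. Some lower bound on $m$ is needed. Indeed, hyperbolic surfaces satisfy $\cL_1\ge3\sys-O(1)$ by \cite{Schmutz}, so those of \cite{BS} have $\cL_1\ge(4-o(1))\log g$.

For fixed $m$ we also find the second term. The case $m=1$ of the next statement is due to Nie, Wu and Xue, and the lower bound for general $m$ is essentially in \cite{NWX} as well.

\begin{theorem}\label{t-fixed}
Fix $m\ge1$ and let $\omega(g)\to\infty$. Then w.h.p.\ both $\cL_m(X)$ and $\sigma_m(X)$ are within $\omega(g)$ of $2m\log g-(6m-2)\log\log g$.
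\end{theorem}

Budzinski, Curien and Petri \cite{BCP} proved that hyperbolic surfaces of large genus have Cheeger constant at most $2/\pi+o(1)$, whereas that of the hyperbolic plane is $1$. For small sets we determine the exact size of the corresponding gap. Let $h_v(X)$ be the infimum of $\ell(\partial E)/\area(E)$ over subsurfaces $E\subset X$ of area at most $v$.

\begin{corollary}\label{c-iso}
Let $v=v(g)$ satisfy $v/\log^2g\to\infty$ and $v/g\to0$. Then
\[
\sup_{X\in\M_g}h_v(X)=1-\frac{\pi^2+o(1)}{2\log^2(g/v)},
\]
and w.h.p.\ $h_v(X)$ satisfies the same estimate.
\end{corollary}

Finally, the theorem of \cite{PWX} is the case $k=1$ of the following.

\begin{corollary}\label{c-exp}
Fix $c>0$ and let $1\le k=k(g)\le g^{1-c}$. The Weil--Petersson expected length of the shortest simple closed geodesic cutting off genus $k$ is asymptotic to $(4k-2)\log(g/k)$.
\end{corollary}

We do not determine the constants when $m$ is proportional to $g$. In particular, the value of the Cheeger constant itself is not addressed here.

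A few words on the proofs. The classical way to enlarge a subsurface is to grow a collar until it touches itself and then add the resulting arc. This leads to the constant $4$ instead of $2$. To prove Theorem \ref{t-sys} we instead join random points by geodesic arcs, which can be taken half as long, and show that these arcs create enough topology unless an even cheaper subsurface exists. Sampling vertices to find a small dense subgraph is a familiar device in graph theory (see \cite{JST} for such problems). Averaging a conformal metric over hyperbolic geodesics is due to Katok \cite{Katok}, and we count arcs by recording the small balls they visit, as in \cite{KS}. Our second moment argument follows the pattern of the theory of strictly balanced subgraphs of random graphs \cite{Bol}, and uses embedded half-collars as in \cite{NWX}.

\subsection*{Plan of the paper} Section \ref{s-pre} collects background and proves a surgery lemma. Theorem \ref{t-sys} is proved in Section \ref{s-sys}. In Section \ref{s-count} we count subsurfaces of a random surface and prove Theorem \ref{t-fixed}. Section \ref{s-main} contains the proofs of Theorem \ref{t-random} and of the corollaries.

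\section{Preliminaries}\label{s-pre}

\subsection{Subsurfaces}
Subsurfaces are compact, have piecewise smooth boundary and may be disconnected. Let $X\in\M_g$. A \emph{geodesic subsurface} $Y\subset X$ is one with geodesic boundary. Its \emph{size} is $|Y|=-\chi(Y)=\area(Y)/2\pi$, and the number $b(Y)$ of its boundary curves is at most $3|Y|$.

An essential subsurface $N$ can be \emph{straightened}: cancel parallel boundary curves in pairs, and isotope the remaining ones to geodesics. The result is a geodesic subsurface of size $-\chi(N)$ (possibly empty or all of $X$) whose boundary has length at most $\ell(\partial N)$. Straightening preserves inclusions. In particular $\cL_m(X)$ and $\sigma_m(X)$ are attained by geodesic subsurfaces.

The following lemma extends the bound on the separating systole in terms of the diameter given in \cite{PWX}.

\begin{lemma}\label{l-surgery}
Let $m\le g-1$ be equal to $2k-1$ or $2k$. Let $Y\subset X$ be a geodesic subsurface, possibly empty, whose components have total genus $\kappa\le k$. Then
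\[
\sigma_m(X)\le\ell(\partial Y)+8\,\big(b(Y)+k-\kappa+1\big)\diam(X).
\]
\end{lemma}

\begin{proof}
Put $D=\diam(X)$. Let $Z$ be a connected subsurface with smooth non-empty boundary and let $\xi:H_1(Z,\partial Z;\Z/2)\to\Z/2$ be a non-zero homomorphism. Take a shortest arc with $\xi\neq0$. If its midpoint were closer to $\partial Z$ than half its length, a shortest path from there to $\partial Z$ would produce two shorter arcs, one of them with $\xi\ne0$. So both halves realize the distance from the midpoint to $\partial Z$. Hence the arc is simple and has length at most $2D$. In particular $Z$ contains such an arc joining two different boundary curves if it has more than one, and a non-separating such arc if it has positive genus.

Adding a thin band along an arc, or removing one, lengthens the boundary by at most twice the length of the arc, up to an arbitrarily small error. First join the components of $Y$ by shortest paths, one at a time. Then cut along arcs joining different boundary curves. After $b(Y)-1$ operations, each costing at most $4D$, we have a connected subsurface of genus $\kappa$ with one boundary curve. (If $Y$ is empty, start here with a tiny disc.) Adding a non-separating arc of the complement, and then an arc of the new complement joining its two boundary curves, raises the genus by one at a cost of at most $8D$. Do this $k-\kappa$ times. If $m$ is even, add one more non-separating arc.
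\end{proof}

\subsection{Weil--Petersson volumes}
Let $V_{g,n}(y)$ be the Weil--Petersson volume of the moduli orbifold of surfaces of genus $g$ with $n$ labelled geodesic boundary curves of lengths $y=(y_1,\dots,y_n)$. Put $V_{g,n}=V_{g,n}(0)$ and $V_g=V_{g,0}$. We use the following known facts.

\emph{Integration formula} \cite{Mir07}. Fix the topological type of an ordered, oriented simple multicurve with $b$ components, and a non-negative function $F$ of the surface obtained by cutting along it. The expectation of the sum of $F$ over all multigeodesics of this type is
\[
\frac1{V_g}\int_{\mathbb R_+^b}\Big(\int F\Big)\,y_1\cdots y_b\,dy ,
\]
where the inner integral is over the moduli space of the cut surface with boundary lengths prescribed by $y$.

\emph{Dependence on the lengths} \cite{Mir07,MP,NWX}. The function $V_{g,n}(y)$ is a polynomial of degree $6g-6+2n$ with non-negative coefficients, and
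\begin{equation}\label{e-sinh}
V_{g,n}(y)\le V_{g,n}\prod_{i}\frac{\sinh(y_i/2)}{y_i/2}.
\end{equation}
The ratio of the two sides tends to $1$ if $n$ is fixed, $g\to\infty$ and $y_i=O(\log g)$.

\emph{Large genus.} Put $\nu(j)=(4\pi^2)^j(j-1)!/\sqrt j$. By \cite{MZ} there is $C_0>0$ with
\begin{equation}\label{e-MZ}
V_{g,n}\sim C_0\,\nu(2g-2+n)\qquad\text{for each fixed } n\ge0 .
\end{equation}
Together with $V_{g-1,n+4}\le V_{g,n+2}$ \cite{Mir13}, this gives a universal $C$ such that
\begin{equation}\label{e-V}
V_{g,n}\le C\,\nu(2g-2+n)\qquad\text{for all } g,n .
\end{equation}
Iterating the elementary bound $\sum_{a=0}^j a!\,(j-a)!\le3\,j!$, we get for each fixed $q$
\begin{equation}\label{e-conv}
\sum_{j_1+\dots+j_q=j}\nu(j_1)\cdots\nu(j_q)=O\big(j^{1-q}\nu(j)\big).
\end{equation}

\emph{Expansion} \cite[Theorems 4.8 and 4.10]{Mir13}. W.h.p.\ the Cheeger constant $h(X)$ and the diameter satisfy
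\begin{equation}\label{e-exp}
h(X)\ge\tfrac1{20},\qquad\diam(X)\le40\log g .
\end{equation}

\subsection{Spines}\label{ss-spine}
Let $Y$ be a compact hyperbolic surface with non-empty geodesic boundary. The cut locus of $\partial Y$ is a ribbon graph $\Gamma$, the \emph{spine} of $Y$. Give each edge the length of its nearest point projection to $\partial Y$. Collapsing the normal segments then defines a $1$-Lipschitz homotopy equivalence $Y\to\Gamma$. This identifies the moduli space with boundary lengths $y$ with the space of metric ribbon graphs whose faces have lengths $y$ \cite{BE}.

We need the following theorem of Mondello \cite{Mondello} and Do \cite{Do}. Multiply all edge lengths by $s$ and divide the Weil--Petersson form by $s^2$. As $s\to\infty$, the resulting form converges pointwise, on each cell of trivalent graphs with fixed face lengths, to Kontsevich's symplectic form up to normalization. The latter has constant coefficients in the edge lengths.

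\section{A sharp systolic inequality}\label{s-sys}

In this section we prove Theorem \ref{t-sys}. Distances, areas and geodesics refer to a hyperbolic surface $X\in\M_g$. We put $A=4\pi(g-1)$ and write $Z^{r}$ for the $r$-neighborhood of a set $Z$.

\subsection{The topology created by a family of arcs}
Let $G\subset X$ be a finite piecewise smooth graph. Its \emph{faces} are the components of the complement of a thin regular neighborhood. Let $N(G)$ be the union of this neighborhood with all the faces that are discs or annuli, and set
\[
e(G)=-\chi(N(G))=2g-2+\sum_{F\text{ a face}}\min(0,\chi(F)).
\]
Removing an open edge attaches a band to the faces. This lowers $e$ by $0$ or $1$, and by $0$ if the edge borders a disc face. Call $G$ \emph{taut} if its regular neighborhood is essential. A taut graph has no disc faces, so $e(G)=-\chi(G)$. A disjoint union of taut graphs is taut.

\begin{lemma}\label{l-excess}
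\emph{(a)} If $e(G)\ge j\ge1$, then $G$ has a taut subgraph of Euler characteristic $-j$.

\emph{(b)} Let $\beta$ be an immersed arc with endpoints on $G$ such that $G\cup\beta$ is a finite graph. If $\beta$ is not homotopic into $N(G)$ with fixed endpoints, then $e(G\cup\beta)\ge e(G)+1$.
\end{lemma}

\begin{proof}
(a) Let $G'$ be a minimal subgraph with $e(G')\ge j$. It has an edge, so $e(G')=j$ and $G'$ has no disc face. If $G'$ were not taut, an innermost contractible boundary curve would bound either a disc face or the neighborhood of a component that is a tree. Deleting such a tree fills a hole in a face and does not lower $e$, contradicting minimality.

(b) Build $G\cup\beta$ from $G$ one edge at a time, each attached to what is already there. This cuts discs and annuli into discs and annuli. For a face $F$ of $G$ with $\chi(F)<0$, put $K_F=F\cap N(G\cup\beta)$, taken to include a collar of $\partial F$. Then $e(G\cup\beta)-e(G)=-\sum_F\chi(K_F)$. Each component of $K_F$ contains a boundary curve of $F$, so it is not a disc. If the sum vanishes, all these components are annuli. As $F$ is not an annulus they are collars of $\partial F$, and $\beta$ can be pushed into $N(G)$.
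\end{proof}

The next lemma says that arcs which are spread out must create topology.

\begin{lemma}\label{l-dich}
There is a universal constant $C$ with the following property. Let $P\subset X$ be finite, let $\cF$ be a family of geodesic arcs of length at most $t$ with endpoints in $P$, and let $j,t\ge1$ with $j$ an integer. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] A union of at most $j+|P|$ arcs of $\cF$ contains a taut graph of Euler characteristic $-j$.
\item[(ii)] The $1$-neighborhood of $\bigcup\cF$ has area at most $Ct(j+|P|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $G=P$, for which $e(G)=-|P|$. As long as $e(G)<j$ and some arc of $\cF$ is not homotopic into $N(G)$ with fixed endpoints, add this arc to $G$. By Lemma \ref{l-excess} we add at most $j+|P|$ arcs, and (i) holds if we end with $e(G)\ge j$. So assume that we end with $e(G)<j$ and with every arc of $\cF$ homotopic into $N(G)$.

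Let $N_i$ be the components of $N(G)$. There are at most $|P|$ of them. Let $X_i$ be the cover of $X$ given by the image of $\pi_1(N_i)$, so that $N_i$ lifts to $X_i$. Let $C_i$ be the convex core of $X_i$, or any point if $X_i=\HH$. Unless $X_i=\HH$, the surface $X_i$ is obtained from $N_i$ by attaching discs and funnels. Hence $\area(C_i)\le2\pi(1-\chi(N_i))$ and $\ell(\partial C_i)\le\ell(\partial N_i)$, and so
\[
\sum_i\area(C_i)\le2\pi(j+|P|),\qquad\sum_i\ell(\partial C_i)\le3t(j+|P|).
\]
Every arc of $\cF$ lifts to a geodesic in some $X_i$ between the lifts of two points $p,q\in P\cap N_i$. In the hyperbolic plane each side of a quadrilateral lies within distance $2$ of the other three. So this geodesic lies within distance $2$ of the union of $C_i$ and the perpendiculars from $p$ and $q$ to $C_i$. Since it has length at most $t$, only the initial segments of length $t+2$ of these perpendiculars are needed.

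Thus the $1$-neighborhood of $\bigcup\cF$ is covered by the projections of the $3$-neighborhoods of the $C_i$ and of $|P|$ segments of length at most $t+2$. The $3$-neighborhood of $C_i$ has area at most $\area(C_i)+\ell(\partial C_i)\sinh3+O(1)$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{t-sys}}
It suffices to prove \eqref{e-defect}. The function $\rho_0^2$ has mean $1$ on $X$. If $a\le1$ is the mean of $\rho_0$, then $(\rho_0-1)^2$ has mean $2-2a$. So we must show that $\cL_m(M)\le(2a+\eps)m\log(g/m)$.

Fix $0<\eta<1/3$. In this proof the constants $C$ depend only on $\eta$, and $m$ and $g/m$ are large in terms of $\eta$. Put $\rho=\rho_0+\eta$, and call the integral of $\rho$ along a curve or graph its \emph{cost}. The cost is at least the length in $M$, and at least $\eta$ times the hyperbolic length. The mean of $\rho$ is $a+\eta$ and that of $\rho^2$ is at most $4$. Set
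\[
t=(1+\eta)\log\frac gm,\qquad\tau=(a+5\eta)t,\qquad\delta=t^{-2},\qquad K=\lceil2/\eta\rceil .
\]
We will find a taut graph of Euler characteristic $-m$ and cost at most $(1+3\eta)m\tau$. Its regular neighborhood then gives $\cL_m(M)\le2(1+3\eta)m\tau$, which proves the theorem when $\eta$ is small.

\medskip\noindent\emph{Step 1: removing cheap graphs.}
Call a connected taut graph \emph{cheap} if its Euler characteristic is $-j$ with $1\le j\le K$ and its cost is at most $j\tau$. A taut graph that satisfies the same two conditions but is disconnected has a cheap component.

Choose pairwise disjoint cheap graphs one after another. If their total Euler characteristic reaches $-m$ or less, stop. The total cost is then at most $(m+K)\tau$, and we conclude by Lemma \ref{l-excess}(a). Otherwise the process ends with a graph $G_0$, possibly empty, such that
\begin{equation}\label{e-nocheap}
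X\setminus G_0\text{ contains no cheap graph.}
\end{equation}
The graph $G_0$ has fewer than $m$ components and hyperbolic length at most $m\tau/\eta$.

\medskip\noindent\emph{Step 2: good arcs.}
Call a geodesic segment $\beta$ of length $t$ \emph{good} if
\begin{enumerate}
\item its cost is at most $(a+3\eta)t$;
\item $\int_\beta\rho^2\le16t/\eta$;
\item $\inj\ge\delta$ along $\beta$, and $\int_{\beta^\delta}\rho^2\le1$;
\item $\beta$ is at distance more than $1$ from $G_0$.
\end{enumerate}
Choose the initial vector of $\beta$ according to the normalized Liouville measure. By invariance of this measure and Markov's inequality, (1) holds with probability at least $2\eta/(a+3\eta)\ge\eta$, and (2) fails with probability at most $\eta/4$.

If $\beta$ meets a set $Z$ and $r\le1$, then $\beta$ spends time at least $r$ in $Z^r$. Therefore
\[
\Prob(\beta\cap Z\ne\emptyset)\le\frac{t\,\area(Z^r)}{rA}.
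\]
We apply this three times. For $Z=\{\inj<\delta\}$ and $r=1$, the collar theorem \cite{Buser} gives $\area(Z^1)=O(\delta g)$, so the probability is $O(t\delta)$. For $Z=B(z,\delta)$ and $r=\delta$ the probability is $O(t\delta/A)$, so $\int_{\beta^\delta}\rho^2$ has expectation $O(t\delta)$. For $Z=G_0^1$ and $r=1$ the probability is at most $Ct^2m/g$. All three quantities tend to $0$ as $g/m\to\infty$. Hence $\beta$ is good with probability at least $\eta/2$.

A \emph{good arc} is an initial part, of length between $t-1$ and $t$, of a good segment. Let $n(p,q)$ be the number of good arcs from $p$ to $q$. Polar coordinates around $p$ give
\begin{equation}\label{e-total}
\int_X\int_Xn(p,q)\,dp\,dq\ \ge\ \frac\eta2\cdot2\pi A\,\sinh(t-1).
\end{equation}

\medskip\noindent\emph{Step 3: $n(p,q)\le t^C$ for all $p,q$.}
Apply Lemma \ref{l-dich} to the family $\cF$ of good arcs from $p$ to $q$, with $j=K$. Alternative (i) would give a taut graph in $X\setminus G_0$ of Euler characteristic $-K$ and cost at most $(K+2)(a+3\eta)t\le K\tau$, contradicting \eqref{e-nocheap}. So (ii) holds. Let $Q$ be a maximal $\delta/4$-separated subset of $\bigcup\cF$. By (3) and (ii), $|Q|\le Ct/\delta^2=Ct^5$.

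Cut each arc of $\cF$ into $s=\lceil16/\eta^3\rceil$ pieces of equal length. By (2) and the Cauchy--Schwarz inequality, each piece has cost at most $\eta t$. Assign to each of the $s+1$ division points a point of $Q$ within distance $\delta/4$. Extended by two short radii, each piece becomes a path between two points of $Q$. An arc of $\cF$ is determined by the assigned points and the homotopy classes of these $s$ paths. So it is enough to show that at most $Ct^3$ homotopy classes occur between given points $z,z'\in Q$.

By (3), the ball $B(z,\delta)$ is embedded and the integral of $\rho$ over it is at most $\area(B(z,\delta))^{1/2}\le2\delta$. Hence some circle centered at $z$, with radius between $\delta/2$ and $\delta$, has cost at most $4$. The same holds at $z'$. Let $\pi_0,\pi_1,\pi_2$ be three of our paths from $z$ to $z'$. The corresponding pieces cross both circles. Together with the circles they form a connected graph $G\subset X\setminus G_0$ of cost at most $3\eta t+8\le\tau$. By \eqref{e-nocheap} and Lemma \ref{l-excess}(a) we have $e(G)\le0$, so $N(G)$ is a disc or an annulus. The loops $\pi_1\pi_0^{-1}$ and $\pi_2\pi_0^{-1}$ can be pushed into $G$, after moving the base point to the first circle, and therefore they commute.

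It follows that, for fixed $\pi_0$, all the loops $\pi\pi_0^{-1}$ lie in one infinite cyclic subgroup of $\pi_1(X)$. Lift them to the corresponding annular cover, and let $\theta$ be the angular $1$-form of period $1$ there. Its norm at a point is the inverse of the length of the parallel circle through that point. Along our loops $\inj\ge\delta/2$, so this norm is at most $1/\delta$. The loops have length at most $2t+1$. Hence their winding numbers are at most $(2t+1)/\delta\le3t^3$ in absolute value, which completes Step 3.

\medskip\noindent\emph{Step 4: random points.}
Let $n=\lceil\eta m\rceil$, and let $p_1,\dots,p_n,q_1,\dots,q_n$ be independent uniform points of $X$. By \eqref{e-total} and Step 3, the points $p_i$ and $q_j$ are joined by a good arc with probability at least $t^{-C}e^t/A$. Call the pair $(i,j)$ \emph{lonely} if they are joined by a good arc whose midpoint is at distance more than $t/2+1$ from each of the other $2n-2$ points. Given $p_i$, $q_j$ and a good arc between them, this distance condition fails with probability at most $Cne^{t/2}/A$, which is less than $1/2$ because $e^{t/2}\le(g/m)^{2/3}$. So for some choice of the points there are at least $t^{-C}n^2e^t/A$ lonely pairs.

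The midpoints attached to different lonely pairs are at distance more than $1$ from each other. Otherwise both endpoints of one arc would be within $t/2+1$ of the midpoint of the other. Each midpoint is the center of an embedded ball of radius $\delta$. Let $P$ be the set of the $2n$ points and let $\cF$ be the family of all good arcs with endpoints in $P$. Then the $1$-neighborhood of $\bigcup\cF$ has area at least
\[
\pi\delta^2\,t^{-C}\,\frac{n^2e^t}A\ \ge\ m\,t^{-C'}\Big(\frac gm\Big)^{\eta},
\]
with $C'$ depending only on $\eta$. When $g/m$ is large, this rules out alternative (ii) of Lemma \ref{l-dich} with $j=m$. So there is a taut graph of Euler characteristic $-m$ and cost at most $(m+2n)(a+3\eta)t\le(1+3\eta)m\tau$. \qed

\section{Subsurfaces of a random surface}\label{s-count}

\subsection{First moments}
We begin with subsurfaces of bounded size. The notation $\log^{O(1)}g$ stands for a quantity bounded by a fixed power of $\log g$.

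\begin{lemma}\label{l-first}
Fix $j\ge1$ and let $0\le x=O(\log g)$. The expected number of geodesic subsurfaces $W$ with $|W|=j$ and $\ell(\partial W)\le x$ is $O\big((1+x)^{3j-1}e^{x/2}g^{-j}\big)$. The expected number of pairs consisting of such a $W$ and a simple multigeodesic in $W$ of length $O(\log g)$ is at most $e^{x/2}g^{-j}\log^{O(1)}g$.
\end{lemma}

\begin{proof}
There are boundedly many choices for the topological type of $W$, for the type of the multigeodesic in $W$, and for the way the $b\le3j$ boundary curves are distributed among the components of $X\setminus W$. Fix these, and sum over the genera of those components. By \eqref{e-sinh}--\eqref{e-conv}, the complement contributes $O(g^{-j}V_g)\prod_i\sinh(y_i/2)/(y_i/2)$ to the integration formula. The volume of the moduli space of $W$ is a polynomial of degree $3j-b$. Moreover the integral of $\prod_i2\sinh(y_i/2)$ over $\{\sum y_i\le x\}$ is $O((1+x)^{b-1}e^{x/2})$. This proves the first bound. For the second, the pieces of $W$ and the curves interior to $W$ contribute only polynomial factors.
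\end{proof}

The next estimate covers all sizes at once. It also shows that a subsurface with nearly shortest boundary has few boundary curves.

\begin{proposition}\label{p-lower}
For every $0<\eps<1$ there is $\alpha>0$ such that the following holds w.h.p. Every geodesic subsurface $Y$ with $m=|Y|\le\alpha g$ and $\ell(\partial Y)\le3m\log(g/m)$ satisfies
\begin{equation}\label{e-lower}
\ell(\partial Y)\ge(2-\eps)\,m\log\frac gm+\frac{b(Y)}3\log m .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Both sides connected.} Let $1\le m\le g-1$ and $x\ge m$. We count connected $Y$ of size $m$ with connected complement, $b$ boundary curves and $\ell(\partial Y)\le x$. Let $k$ be the genus of $Y$. Since $V_{k,b}(y)$ has degree $3m-b$ and non-negative coefficients, \eqref{e-sinh} gives, for $\sum y_i\le x$,
\[
V_{k,b}(y)\le(x/m)^{3m-b}\,V_{k,b}(my/x)\le(x/m)^{3m-b}e^{m/2}\,V_{k,b}.
\]
Also $\nu(m)\nu(2g-2-m)/\nu(2g-2)=O((m/g)^m)$. By the integration formula and \eqref{e-sinh}--\eqref{e-V}, the expected number of such $Y$ is therefore at most
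\[
\frac C{b!}\Big(\frac mg\Big)^m\Big(\frac xm\Big)^{3m-b}e^{m/2}\,\frac{x^b}{b!}\,e^{x/2}
\ \le\ \frac{C_\eps^m}{b!}\Big(\frac mg\Big)^me^{(1/2+\eps/16)x}.
\]
Here we used $m^b/b!\le e^m$ and $u^3=O_\eps(e^{\eps u/16})$.

Let $m\le\alpha_1g$ with $\alpha_1$ small, and take $x=(2-\eps/2)m\log(g/m)+b\log b$. As $b^b/b!\le e^{3m}$, the bound becomes $\big(C_\eps'(m/g)^{\eps/8}\big)^m$. Its sum over $b\le3m$ and $m\le\alpha_1g$ tends to $0$, by dominated convergence, if $C'_\eps\alpha_1^{\eps/8}\le1/2$. So w.h.p.\ every connected $Y$ of size $m\le\alpha_1g$ with connected complement satisfies
\begin{equation}\label{e-conn}
\ell(\partial Y)\ge(2-\eps/2)\,m\log(g/m)+b(Y)\log b(Y).
\end{equation}
We assume from now on that \eqref{e-conn} and \eqref{e-exp} hold, and that $\log(1/\alpha_1)\ge2/\eps$.

\emph{Connected complement.} Let $Y$ have size $m\le\alpha_1g$ and connected complement. Its components also have connected complements. Let $m_i$ be their sizes and $b_i$ their numbers of boundary curves. The function $u\log(em/u)$ increases on $(0,m]$ and $b_i/3\le m_i$, so
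\[
m_i\log(m/m_i)+b_i\log b_i\ge\tfrac13b_i\log m-m_i .
\]
Summing \eqref{e-conn} over the components thus gives \eqref{e-lower}. Since $m\ge b(Y)/3$, it follows that
\begin{equation}\label{e-blog}
\ell(\partial Y)\ge\tfrac13\,b(Y)\log g .
\end{equation}

\emph{The general case.} By \eqref{e-exp}, the components of $X\setminus Y$ of area at most $\area(X)/2$ have total area at most $20\,\ell(\partial Y)\le60\,m\log(g/m)$. So if $\alpha$ is small, $X\setminus Y$ has a component $Z$ whose complement has size at most $\alpha_1g$. The components of $X\setminus\partial Y$ are the vertices of a connected bipartite graph whose edges are the curves of $\partial Y$. Let $Y_r$ be the union of the components at distance at least $r$ from $Z$ in this graph. Each $Y_r$ with $r\ge1$ has connected complement and size at most $\alpha_1g$. Moreover $Y_1\supset Y$, and $\partial Y$ is the disjoint union of the $\partial Y_r$. Apply \eqref{e-lower} to $Y_1$ and \eqref{e-blog} to the other $Y_r$, and add. As $u\log(g/u)$ increases for $u\le\alpha_1g$, we obtain \eqref{e-lower} for $Y$.
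\end{proof}

\subsection{A second moment}
We now produce subsurfaces of fixed size.

\begin{proposition}\label{p-second}
Fix $m\ge1$. Let $0<x=x(g)\le(2m+\frac1{10})\log g$ be such that
\[
\mu:=x^{3m-1}e^{x/2}g^{-m}\to\infty .
\]
There is $c>0$, depending only on $m$, such that w.h.p.\ $X$ contains at least $c\mu$ pairwise disjoint geodesic subsurfaces, each homeomorphic to $S_m$, with connected complement and boundary length at most $x$.
\end{proposition}

\begin{proof}
Note that $x\ge(2m-o(1))\log g$ and $\mu\le g^{1/20}\log^{O(1)}g$. Let $n\in\{1,2\}$ be the number of boundary curves of $S_m$. Call a hyperbolic structure on $S_m$ \emph{balanced} if its spine is trivalent and each of its $3m$ edges has length at least $(\frac13-\frac1{40m})\log g$. A \emph{candidate} is a balanced geodesic subsurface $Y\cong S_m$ of $X$ with connected complement and $x-1\le\ell(\partial Y)\le x$.

\medskip\noindent\emph{Step 1: the expected number of candidates.}
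Let $B(y)$ be the volume of the set of balanced structures with boundary lengths $y$. By the integration formula, \eqref{e-MZ} and the asymptotic equality in \eqref{e-sinh}, the expected number of candidates is asymptotic to
\[
\Lambda:=\frac{(8\pi^2g)^{-m}}{n!}\int_{x-1\le\sum y_i\le x}B(y)\prod_i2\sinh(y_i/2)\,dy .
\]
Fix a trivalent ribbon graph of the type of $S_m$. Let $\mathcal U$ be the open set of its metrics of total length $1/2$ in which every edge is longer than $(1-\frac1{20m})/6m$. For large $g$ and $s\in[x-1,x]$, the surfaces with spine in $s\,\mathcal U$ are balanced. They have total boundary length $s$, and each of their boundary curves has length comparable to $s$. The moduli space with fixed boundary lengths has dimension $3m-n$. So by the theorem of Mondello and Do and Fatou's lemma, the integral of $B$ over $\{\sum y_i=s\}$, restricted to such $y$, is at least a constant times $s^{3m-n}s^{n-1}$. With Lemma \ref{l-first} this gives $\Lambda\asymp\mu$.

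\medskip\noindent\emph{Step 2: collars.}
Put $w=\frac1{10}\log g$. Call a candidate $Y$ \emph{good} if every path outside $Y$ with endpoints on $\partial Y$ that is not homotopic into $\partial Y$ has length at least $2w$. If $Y$ is not good, the shortest such path is a simple arc. Adding it to $Y$ and straightening gives $W\supset Y$ with $|W|=m+1$ and $\ell(\partial W)\le x+4w$. By the second part of Lemma \ref{l-first}, the expected number of candidates that are not good is at most $\mu e^{2w}g^{-1}\log^{O(1)}g=o(\mu)$. So the number $\mathcal N$ of good candidates satisfies $\E\mathcal N\sim\Lambda$.

Closed geodesics in a balanced $Y$ are longer than $2w$. Hence $\inj\ge w$ along the boundary of a good candidate. We deduce:

\smallskip
$(*)$ \emph{A geodesic subsurface $W$ of bounded size with $\ell(\partial W)=O(\log g)$ contains at most $\log^{O(1)}g$ good candidates.}
\smallskip

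Indeed, the $1$-neighborhood of $W$ has area $O(\log g)$. So a maximal $1$-separated subset $Q$ of $W\cap\{\inj\ge w\}$ has $O(\log g)$ points. Cut a boundary curve of a good candidate into $O(1)$ segments of length at most $w/2$, and move each division point by at most $1$ to a point of $Q$. Since $w/2+2<w$, the resulting sequence of points determines the homotopy class of the curve.

\medskip\noindent\emph{Step 3: the union of two intersecting candidates.}
Let $Y\ne Y'$ be good candidates that intersect. Put $U=Y\cup Y'$ and $I=Y\cap Y'$. The components of $I$ are locally convex, hence $\pi_1$-injective. A component that is a closed geodesic is regarded as a thin annulus, and its length is counted twice in $\ell(\partial I)$. Then
\begin{equation}\label{e-mod}
-\chi(U)=2m+\chi(I),\qquad\ell(\partial U)+\ell(\partial I)\le2x .
\end{equation}
Each segment of $\partial Y'$ that lies outside $Y$ and has its endpoints on $\partial Y$ has length at least $2w$. So $\partial Y$ and $\partial Y'$ cross $O(1)$ times, and $\chi(I)=O(1)$.

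We claim that $U$ is essential. If not, some component of $X\setminus U$ is a disc. It lifts to a convex polygon with $O(1)$ sides, hence of area $O(1)$. A largest inscribed disc of a convex hyperbolic polygon touches at least three sides. Two of these lie on distinct lifts of $\partial Y$, or on distinct lifts of $\partial Y'$. By goodness the radius is at least $w$, which is impossible for large $g$.

Next we claim that every component $J$ of $I$ satisfies
\begin{equation}\label{e-bal}
\tfrac12\,\ell(\partial J)\ge\big(\tfrac14-\chi(J)\big)\log g .
\end{equation}
This is clear if $J$ is a disc. Otherwise $J$ is essential. If $\chi(J)=-m$, the straightening of $J$ would be equal to both $Y$ and $Y'$. So $-\chi(J)\le m-1$. Consider the arcs of $Y$ dual to the edges of its spine $\Gamma$, and isotope $J$ in the interior of $Y$ so that $\partial J$ meets them minimally. Let $\Gamma'$ be the connected subgraph formed by the edges whose dual arcs meet $J$, and let $r$ be the number of these edges.

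If $\Gamma'\ne\Gamma$, then $\Gamma'$ has at least $(2r+1)/3$ vertices, since $\Gamma$ is connected and trivalent. As $J$ lies in a thickening of $\Gamma'$, we get $-\chi(J)\le-\chi(\Gamma')\le(r-1)/3$. If $\Gamma'=\Gamma$, then $r=3m$ and again $-\chi(J)\le(r-1)/3$. Each of the $r$ dual arcs meets $\partial J$ at least twice, so the reduced loops in $\Gamma$ homotopic to $\partial J$ run at least twice through every edge of $\Gamma'$. The map $Y\to\Gamma$ is $1$-Lipschitz, whence
\[
\tfrac12\,\ell(\partial J)\ge r\big(\tfrac13-\tfrac1{40m}\big)\log g\ge\big(-\chi(J)+\tfrac13-\tfrac3{40}\big)\log g .
\]
This proves \eqref{e-bal}.

Let $W$ be the straightening of $U$. It contains $Y$ and $Y'$, and its size $j=2m+\chi(I)$ is bounded. By \eqref{e-mod} and \eqref{e-bal},
\[
\tfrac12\,\ell(\partial W)\le x+\big(j-2m-\tfrac14\big)\log g .
\]
By Lemma \ref{l-first} and $(*)$, the expected number of intersecting pairs of good candidates is therefore at most
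\[
e^xg^{-2m-1/4}\log^{O(1)}g\le\mu^2g^{-1/4}\log^{O(1)}g=o(1).
\]
In particular, w.h.p.\ the good candidates are pairwise disjoint.

\medskip\noindent\emph{Step 4: disjoint pairs.}
Apply the integration formula to ordered pairs of disjoint candidates. By \eqref{e-sinh} and \eqref{e-MZ}, the pairs whose union has connected complement contribute at most $(1+o(1))\Lambda^2$. By \eqref{e-V} and \eqref{e-conv}, the others contribute $O(\Lambda^2/g)$. With Step 3 we obtain $\E[\mathcal N(\mathcal N-1)]\le(1+o(1))\Lambda^2$. Since $\E\mathcal N\sim\Lambda\to\infty$, Chebyshev's inequality shows that $\mathcal N/\Lambda\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fixed}]
We may assume that $\omega(g)\le\log\log g$. For $x_\pm=2m\log g-(6m-2)\log\log g\pm\omega(g)$ we have $x_\pm^{3m-1}e^{x_\pm/2}g^{-m}\asymp e^{\pm\omega(g)/2}$. So w.h.p.\ $\cL_m\ge x_-$ by Lemma \ref{l-first}, and $\sigma_m\le x_+$ by Proposition \ref{p-second}.
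\end{proof}

\section{Proof of Theorem \ref{t-random} and of the corollaries}\label{s-main}

\begin{proof}[Proof of Theorem \ref{t-random}]
Let $0<\eps<1$. The lower bound follows from Proposition \ref{p-lower}. For the upper bound, write $m=2k-1$ or $m=2k$ and put $u=\log(g/k)$. By Theorem \ref{t-fixed} we may assume that $k$ exceeds any given constant, and by taking $\alpha$ small we may assume the same of $u$. It is then enough to prove that w.h.p.
\begin{equation}\label{e-goal}
\sigma_m(X)\le(4+\eps)ku
\end{equation}
for all these $m$. We assume that \eqref{e-exp} holds and put $c=\eps/20$.

\medskip\noindent\emph{Case 1: $k\le g^c$.}
Fix a large integer $k_0$. Apply Proposition \ref{p-second} to $S_{2k_0-1}$ with $x=(4k_0-2+\frac1{10})\log g$. W.h.p.\ $X$ contains at least $g^{1/20}$ disjoint geodesic subsurfaces of genus $k_0$, each bounded by one curve of length at most $4k_0\log g$. Apply Lemma \ref{l-surgery} to the union of $\lfloor k/k_0\rfloor$ of them. This gives
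\[
\sigma_m(X)\le4k\log g+320\,(k/k_0+k_0+1)\log g .
\]
If $k_0$ is large and $k$ is large in terms of $k_0$, this is at most $(4+\eps/2)k\log g$. As $u\ge(1-c)\log g$, we obtain \eqref{e-goal}.

\medskip\noindent\emph{Case 2: $k>g^c$.}
Let $\eps'>0$ be small compared with $c\eps$. Take $\alpha$ so small that Theorem \ref{t-sys} and Proposition \ref{p-lower} apply with $\eps'$ to all sizes between $g^c$ and $2\alpha g$, when $g$ is large. Set
\[
\beta=\Big\lceil\frac{12\,\eps'ku}{c\log g}\Big\rceil\le k,\qquad m'=2k-\beta\in[k,2k].
\]
By \eqref{e-defect} there is a geodesic subsurface $Y$ of size $m'$ with
\[
\ell(\partial Y)\le(2+\eps')\,m'\log(g/m')\le(4+2\eps')ku .
\]
Comparing with \eqref{e-lower}, we find $\frac13b(Y)\log m'\le2\eps'm'\log(g/m')\le4\eps'ku$. Since $\log m'\ge c\log g$, this means that $b(Y)\le\beta$.

If $Y$ has $q$ components and total genus $\kappa$, then $2\kappa=m'+2q-b(Y)$ and $1\le q\le b(Y)$. Hence $k-\beta\le\kappa\le k$, and Lemma \ref{l-surgery} gives
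\[
\sigma_m(X)\le(4+2\eps')ku+320\,(2\beta+1)\log g\le\big(4+O(\eps'/c)\big)ku+O(\log g).
\]
This proves \eqref{e-goal}, because $k>g^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-iso}]
Put $u=\log(g/v)$. We first bound $h_v(X)$ from above for an arbitrary $X\in\M_g$. Let $m=\lfloor v/u^2\rfloor$. Then $m\to\infty$ and $\log(g/m)\sim u$. By \eqref{e-defect} there is a geodesic subsurface $Y$ of area $A_Y=2\pi m$ and boundary length $L$ with $H:=L/A_Y\le(1+o(1))u/\pi$.

Let $\lambda(r)\le L$ be the length of the set of points of $\partial Y$ whose outward normal realizes the distance to $Y$ up to time $r$. The function $\lambda$ is non-increasing. The $r$-neighborhood $Y^r$ has perimeter at most $\lambda(r)\cosh r$ and area $A_Y+\int_0^r\lambda(s)\cosh s\,ds$. This area lies between $A_Y+\lambda(r)\sinh r$ and $A_Y+L\sinh r$. Choose $r$ with $\sinh r=H$. Then $\area(Y^r)\le A_Y(1+H^2)\le v$ for large $g$, and
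\[
h_v(X)\le\frac{L\cosh r}{A_Y+L\sinh r}=\frac H{\sqrt{1+H^2}}\le1-\frac{\pi^2-o(1)}{2u^2}.
\]

For the lower bound we refine \cite[Proposition 4.7]{Mir13} by means of the isoperimetric inequality in a hyperbolic annulus (compare \cite{AM}). Let $E\subset X$ satisfy $\ell(\partial E)\le\area(E)\le v$. Remove the contractible boundary curves of $E$ by adding or deleting the discs they bound, and straighten to get $Y$. Then $\area(E)=\area(Y)+\sum_ia_i$, where $a_i$ is the signed area bounded by the boundary curve $c_i$, or swept between $c_i$ and its geodesic representative. Let $L_i$ be the length of that geodesic, and put $L_i=0$ if $c_i$ is contractible. We have
\[
a_i^2+L_i^2\le\ell(c_i)^2 .
\]
For contractible $c_i$ this is the isoperimetric inequality in $\HH$. Otherwise use coordinates $dr^2+\cosh^2r\,ds^2$ on the annular cover. Up to signs, $(a_i,L_i)=\int_{c_i}(\sinh r,1)\,ds$, and this vector has norm at most $\int_{c_i}\cosh r\,|ds|\le\ell(c_i)$.

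In particular $\area(Y)\le2v$. By Theorem \ref{t-random}, w.h.p.\ every geodesic subsurface of area at most $2v$ has boundary length at least $H'=(1-o(1))u/\pi$ times its area. The Cauchy--Schwarz inequality now gives
\[
\area(E)\le\sum_i\Big(\frac{L_i}{H'}+a_i\Big)\le\sqrt{1+H'^{-2}}\ \ell(\partial E).
\]
Hence w.h.p.\ $h_v(X)\ge1-(\pi^2+o(1))/(2u^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-exp}]
By Theorem \ref{t-random}, the ratio of $\sigma_{2k-1}(X)$ to $(4k-2)\log(g/k)$ is $1+o(1)$ outside a set $\mathcal A_g\subset\M_g$ whose probability tends to $0$. For any such sequence of sets, the estimates of \cite[Sections 3 and 4]{PWX} show that $\E[\mathbf 1_{\mathcal A_g}\diam(X)]=o(\log g)$. Lemma \ref{l-surgery} with $Y$ empty gives $\sigma_{2k-1}(X)\le16k\diam(X)$. So $\mathcal A_g$ contributes $o(k\log g)$ to the expectation, which is negligible because $\log(g/k)\ge c\log g$.
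\end{proof}

\end{document}
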